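\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fbar}{\overline{f}}
\newcommand{\etil}{\widetilde{e}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lhat}{\widehat{L}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\title[Multiplicativity by finite rank approximation]
{Multiplicativity of fixed point invariants by finite rank approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

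\begin{document}

\begin{abstract}
Ponto and Shulman expressed the Lefschetz number and the Reidemeister trace of a
fiber-preserving map in terms of invariants of the base and the fibers. We prove both
formulas, in full generality, using singular chains and traces of matrices. A geometric
series lifts a finite rank approximation of the identity from the chains of the base to
the chains of the total space. The formulas are then read off from diagonal entries.
\end{abstract}

\maketitle

\section{Introduction}

Self-maps $g$ and $h$ of closed manifolds satisfy $L(g\times h)=L(g)L(h)$, where $L$ is
the Lefschetz number. Now let $p\colon E\to B$ be a Hurewicz fibration with fibers
$F_b$, and let $f\colon E\to E$ and $\fbar\colon B\to B$ satisfy $pf=\fbar p$. Write
$f_b\colon F_b\to F_{\fbar(b)}$ for the restriction of $f$. One might expect that
$L(f)=L(\fbar)L(f_b)$ when $b$ is a fixed point, but different fixed points can give
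different answers.

\begin{eg}
Let $E$ be the Klein bottle, the quotient of $\mathbb{R}^2$ by
$(x,y)\sim(x,y+1)\sim(x+1,-y)$, fibered over the circle by $x$. Let $f(x,y)=(3x,2y)$.
The fixed points of $\fbar$ are $0$ and $1/2$, both of index $-1$. The fiber maps over
them have Lefschetz numbers $-1$ and $3$. Since $L(f)=L(\fbar)=-2$, the expected formula
fails at both points. However, the sum weighted by indices, $(-1)(-1)+(-1)\cdot 3$, does
equal $L(f)$.
\end{eg}

Ponto and Shulman~\cite{PS} proved a homotopy invariant form of this weighted formula,
and its analogue for the Reidemeister trace. The purpose of this paper is to give an
elementary proof of their two theorems.

To state them, we concatenate paths from left to right. For a map $g\colon X\to X$, let
$\cR(g)$ be the set of homotopy classes of paths $x\leadsto g(x)$, for varying $x$,
modulo the relation
\begin{equation}\label{eq:relation}
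[\alpha\cdot\beta]=[\beta\cdot g(\alpha)]
\qquad(\alpha\colon x\leadsto x',\quad\beta\colon x'\leadsto g(x)).
\end{equation}
The \textbf{Reidemeister trace} $R(g)$ lies in the free abelian group $\Z\cR(g)$. For a
map of a closed manifold with isolated fixed points, it is the sum of the constant paths
at those points, weighted by their indices.

Given $\gamma\colon b\leadsto\fbar(b)$, choose lifts $\theta_y$ of $\gamma$ ending at
$y$, continuously in $y\in F_{\fbar(b)}$. Define
\begin{align*}
f_\gamma&\colon F_b\to F_b, & x&\mapsto\theta_{f(x)}(0),\\
i_\gamma&\colon\Z\cR(f_\gamma)\to\Z\cR(f), &
[\alpha\colon x\leadsto f_\gamma(x)]&\mapsto[\alpha\cdot\theta_{f(x)}].
\end{align*}

\begin{defn}[\cite{PS}]
The \textbf{refined fiberwise Lefschetz number} $\Lhat\colon\Z\cR(\fbar)\to\Z$ and the
\textbf{refined fiberwise Reidemeister trace} $\Rhat\colon\Z\cR(\fbar)\to\Z\cR(f)$ are
given on generators by
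\[\Lhat[\gamma]=L(f_\gamma),\qquad\Rhat[\gamma]=i_\gamma R(f_\gamma).\]
\end{defn}

These invariants require finiteness conditions. Call a space \textbf{homologically
finite} if its total integral homology is finitely generated. Call it \textbf{perfect}
if its singular complex over the fundamental groupoid is perfect, in the sense of
\S\ref{sec:traces}. Finite complexes have both properties. No space is assumed to be
connected.

\begin{thm}\label{thm:L}
If $B$ is perfect and every fiber is homologically finite, then $E$ is homologically
finite and $L(f)=\Lhat(R(\fbar))$.
\end{thm}

\begin{thm}\label{thm:R}
If $B$ and every fiber are perfect, then $E$ is perfect and $R(f)=\Rhat(R(\fbar))$.
\end{thm}

In~\cite{PS} the hypotheses are $n$-dualizability in place of homological finiteness,
and Costenoble-Waner dualizability in place of perfectness. These imply our hypotheses
and give the same invariants (\S\ref{sec:duality}), so Theorems~\ref{thm:L}
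and~\ref{thm:R} contain the theorems of~\cite{PS} in their most general form.

Here is the idea. Perfectness of $B$ means that the identity of its singular complex is
homotopic to a matrix $e$ with finitely many nonzero rows. The entries of $e$ are
combinations of paths, and
\[R(\fbar)=\sum_\sigma(-1)^{|\sigma|}[e_{\sigma,\fbar\sigma}].\]
Replace each path in $e$ by transport along it. We show that the resulting block matrix
can be corrected to a matrix playing the same role for $E$, and that the correction
changes the relevant blocks only by homotopies. The same sum, with blocks in place of
entries, then computes $L(f)$ or $R(f)$.

The proof in~\cite{PS} takes place in the bicategory of parametrized spectra~\cite{MS}.
It combines a fiberwise criterion for dualizability, the composition theorem for
bicategorical traces~\cite{PSshadows}, and the identification of several such traces.
Later work develops this approach through topological Hochschild homology~\cite{LM,CP}
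and traces in $(\infty,2)$-categories~\cite{CCRY}. Our proof of Theorems~\ref{thm:L}
and~\ref{thm:R} uses only homotopy lifting, singular homology with local coefficients,
and basic homological algebra. It treats the two theorems at once.

There are older approaches under stronger finiteness assumptions. For the fixed point
index of fiber maps of compact spaces, see You~\cite{You} and
Jiang~\cite[Chapter~IV]{Jiang}. The work closest to ours is L\"uck's~\cite{Luck99},
which treats fibrations for a universal Lefschetz invariant of finite CW complexes. The
idea of substituting chain-level transport into matrices over the base comes from his
algebraic transfer~\cite{Luck86,Luck99}. A perfect space, however, need not even be
dominated by a finite complex, since there are groups of type FP that are not finitely
presented~\cite{BB}. What we add is the lifting argument of \S\ref{sec:lifting}, which
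removes the need for a finite model, and indeed for any cell structure. Its ingredients
are borrowed. The double complex is Dress's~\cite{Dress}. Computing a Lefschetz number
from an approximation of the identity follows Atiyah and Bott~\cite{AB}. Geometric series
are used in a similar way to improve a parametrix, and in homological perturbation
theory~\cite{Brown}.

Sections~\ref{sec:traces} and~\ref{sec:fib} set up traces and the chains of a fibration.
The main step is in \S\ref{sec:lifting}, and the theorems follow in \S\ref{sec:main}.
Section~\ref{sec:duality} translates the hypotheses of~\cite{PS} into ours. It concerns
one space at a time, and is not needed for manifolds or finite complexes.

\section{Finite rank maps and traces}\label{sec:traces}

This section describes the Hattori-Stallings trace~\cite{Hattori,Stallings} in a form
that needs no basepoints.

Fix a space $Z$ and a map $g\colon Z\to Z$. Let $\Z\Pi(z,z')$ be the free abelian group
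on the homotopy classes of paths $z\leadsto z'$. A \textbf{module over $Z$} is a local
system $N$ of abelian groups, with paths acting on the right. It is \textbf{free} on
elements $x_i\in N(z_i)$ if $N(z)=\bigoplus_i x_i\cdot\Z\Pi(z_i,z)$, with the elements
$x_i\cdot\alpha$ as a basis, for every $z$. We say that $x_i$ is \emph{located} at $z_i$.
Free modules are projective. A \textbf{complex} will mean a nonnegatively graded chain
complex of free modules with chosen bases, and an \textbf{equivalence} will mean a chain
homotopy equivalence. Every quasi-isomorphism of complexes is an equivalence.

A \textbf{$g$-linear} map $u$ consists of homomorphisms $N(z)\to N'(g(z))$ with
$u(x\cdot\alpha)=u(x)\cdot g(\alpha)$. When $g$ is the identity we say \textbf{linear}.
Between free modules, $u$ is a matrix with finitely many nonzero entries in each column:
\[u(x_i)=\sum_j x'_j\cdot u_{ji},\qquad u_{ji}\in\Z\Pi(z'_j,g(z_i)).\]
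It has \textbf{finite rank} if only finitely many rows are nonzero. This property is
preserved by sums and by composition with any map on either side. For a $g$-linear
endomorphism of finite rank, put
\[\tr(u)=\sum_i[u_{ii}]\in\Z\cR(g).\]
If $u\colon N\to N'$ is $g$-linear of finite rank and $v\colon N'\to N$ is linear,
then~\eqref{eq:relation} gives
\begin{equation}\label{eq:cyclic}
\tr(vu)=\sum_{i,j}[v_{ij}\cdot u_{ji}]=\sum_{i,j}[u_{ji}\cdot g(v_{ij})]=\tr(uv).
\end{equation}
On a complex, $\str$ denotes the alternating sum of the traces in each degree.

\begin{defn}
A \textbf{cutoff} of a complex is a linear chain endomorphism $e$ of finite rank that is
homotopic to the identity. A complex is \textbf{perfect} if it has a cutoff. For a
$g$-linear chain endomorphism $u$ of a perfect complex, set $\cL(u)=\str(eu)$.
\end{defn}

\begin{lem}\label{lem:trace}
Let $C$ be a perfect complex.
\begin{enumerate}
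\item $\cL(u)$ is independent of the cutoff, is additive in $u$, and depends only on the
homotopy class of $u$. If $u$ has finite rank, then $\cL(u)=\str(u)$.
\item If $C'$ is perfect, $u\colon C\to C'$ is a $g$-linear chain map and
$v\colon C'\to C$ is a linear chain map, then $\cL(vu)=\cL(uv)$.
\item If $v\colon C\to C'$ is a linear equivalence with homotopy inverse $v^{-1}$, then
$C'$ is perfect and $\cL(vuv^{-1})=\cL(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:cyclic}, $\str(dw+wd)=0$ whenever $w$ is $g$-linear, of degree one and of
finite rank. So if one factor in a composite of chain maps has finite rank, any other
factor may be changed by a homotopy without changing $\str$. For two cutoffs this gives
$\str(eu)=\str(e'eu)=\str(e'u)$, and the rest of (1) is immediate. For (2), take cutoffs
$e$ of $C$ and $e'$ of $C'$. Then
\[\str(evu)=\str(eve'u)=\str(ve'u)=\str(e'uv).\]
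For (3), $vev^{-1}$ is a cutoff of $C'$, and the equality follows from (1) and (2).
\end{proof}

For a space $X$ with a map $q\colon X\to Z$, let $C^Z(X)$ be the singular complex of $X$
with local coefficients $x\mapsto\Z\Pi(q(x),-)$. It is free on the singular simplices
$\sigma$, located at the points $q\sigma(0)$, and
\begin{equation}\label{eq:boundary}
d\sigma=d_0\sigma\cdot q(\sigma_{01})^{-1}+\sum_{i>0}(-1)^id_i\sigma.
\end{equation}
Here $\sigma_{ij}$ is the edge from vertex $i$ to vertex $j$. A weak equivalence of
spaces over $Z$ induces an equivalence of complexes, and a map of spaces covering $g$
induces a $g$-linear chain map.

When $Z$ is a point, $C^Z(X)$ is the ordinary singular complex. It is perfect exactly
when $X$ is homologically finite, and then $\cL$ is the Lefschetz number. At the other
extreme, we call $X$ \textbf{perfect} if $C^X(X)$ is perfect, and for $g\colon X\to X$ we
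put $R(g)=\cL(g)$, computed on $C^X(X)$. Since $g$ sends the basis element $\sigma$ to
the basis element $g\sigma$, any cutoff $e$ gives
\begin{equation}\label{eq:R}
R(g)=\sum_\sigma(-1)^{|\sigma|}[e_{\sigma,g\sigma}].
\end{equation}
For a connected finite CW complex, $C^X(X)$ is equivalent to the cellular chains of the
universal cover. By Lemma~\ref{lem:trace}, $R(g)$ is then the classical Reidemeister
trace, whose coefficients are the indices of the fixed point
classes~\cite{Wecken,Husseini}.

\section{Fibrations}\label{sec:fib}

Return to $p$, $f$ and $\fbar$. Through \S\ref{sec:main}, let $(Z,g)$ be either a point
with its identity map, for Theorem~\ref{thm:L}, or $(E,f)$, for Theorem~\ref{thm:R}. We
abbreviate $C^Z$ to $C$. In the first case all paths in $E$ are to be dropped from the
formulas. For the base we use $C^B(B)$ in both cases, and write $d_B$ for its
differential.

For a singular simplex $\sigma\colon\Delta^m\to B$, let $\Gamma_\sigma$ be the space of
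lifts of $\sigma$ to $E$, mapped to $E$ by evaluation at vertex $0$. Put
$M_\sigma=C(\Gamma_\sigma)$. Its basis in degree $n$ consists of the maps
\[\rho\colon\Delta^m\times\Delta^n\to E\quad\text{with}\quad p\rho=\sigma\circ\pr_1,\]
located at $\rho(0,0)$. Restriction to a face $\tau$ of $\sigma$ is a chain map
$M_\sigma\to M_\tau$. As in~\eqref{eq:boundary}, if the initial vertex changes we
multiply by the path inside $\rho$ from the new location to the old one. Since
$\Delta^m\times\Delta^n$ is convex, a composite of restrictions is a restriction.

Thus $M=\bigoplus_\sigma M_\sigma$ is a double complex. We grade it by $m+n$ and give it
the differential $D=\partial+\delta$. Here $\partial$ is the alternating sum of the
restrictions to the faces $d_i\sigma$, and $\delta$ is $(-1)^m$ times the differential of
$M_\sigma$. Composition with $f$ is a $g$-linear chain endomorphism of $M$, made up of
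maps $f_\sigma\colon M_\sigma\to M_{\fbar\sigma}$. The part with $n=0$ is the subcomplex
$C(E)$, on which $f$ acts as usual.

\begin{lem}[Dress]\label{lem:dress}
The inclusion $C(E)\to M$ is an equivalence.
\end{lem}

\begin{proof}
For fixed $n$, the complex with differential $\partial$ is $C(E_n)$, where $E_n$ is the
space of maps $\Delta^n\to E$ with image in a single fiber. Contracting $\Delta^n$ shows
that the inclusion of constant maps $E\to E_n$ is a homotopy equivalence. These
inclusions commute with the face maps $E_n\to E_{n-1}$. So on $\partial$-homology, the
map from level $n$ to level $n-1$ induced by $\delta$ is $\pm\sum_{i=0}^n(-1)^i$. This is
zero for odd $n$ and invertible for even $n>0$. Hence the first quadrant double complex
$M/C(E)$ is acyclic.
\end{proof}

Since $p$ is a fibration, evaluation at any vertex is a homotopy equivalence
$\Gamma_\sigma\to F_{\sigma(i)}$. So the restriction
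$v_i\colon M_\sigma\to C(F_{\sigma(i)})$ is an equivalence. Regarding a path
$\gamma\colon b\leadsto b'$ as a $1$-simplex, we define \textbf{transport} along it to be
the homotopy class
\[T(\gamma)=v_0v_1^{-1}\colon C(F_{b'})\to C(F_b).\]
On any $M_\sigma$, both $v_i$ and $v_j$ factor through restriction to the edge
$\sigma_{ij}$, so
\begin{equation}\label{eq:edge}
v_i\simeq T(\sigma_{ij})\,v_j\qquad(i<j).
\end{equation}
Applied to a $2$-simplex, this gives $T(\gamma)=T(\alpha)T(\beta)$ whenever
$\gamma\simeq\alpha\cdot\beta$. Hence $T$ depends only on the homotopy class of a path,
and preserves products and identities. We extend it additively to $\Z\Pi(b,b')$. Since
$f$ commutes with restrictions,
\begin{equation}\label{eq:natural}
f_b\,T(\gamma)\simeq T(\fbar\gamma)\,f_{b'}.
\end{equation}

\begin{defn}
A linear endomorphism $A$ of the module $M$ \textbf{lifts} a linear endomorphism $a$ of
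the module $C^B(B)$ if its blocks $A_{\sigma\tau}\colon M_\tau\to M_\sigma$ are chain
maps, finitely many of them are nonzero for each $\tau$, and
\[v_0A_{\sigma\tau}\simeq T(a_{\sigma\tau})\,v_0.\]
\end{defn}

Every $a$ has a lift: choose a representative of $v_0^{-1}T(a_{\sigma\tau})v_0$ for each
nonzero entry, and zero for the other entries. Sums and composites of lifts are lifts of
the sums and composites. Finally, \emph{$\partial$ lifts $d_B$}. Indeed, restriction to
$d_i\sigma$ followed by $v_0$ equals $v_0$ if $i>0$. If $i=0$ it equals $v_1$, which is
homotopic to $T(\sigma_{01}^{-1})v_0$ by~\eqref{eq:edge}. These are the terms
of~\eqref{eq:boundary}.

\section{Lifting a cutoff}\label{sec:lifting}

An arbitrary lift of a cutoff need not commute with $D$ or have finite rank. We therefore
lift its homotopy to the identity, and then correct that.

\begin{prop}\label{prop:lift}
Let $e$ be a cutoff of $C^B(B)$, and suppose that every $C(F_b)$ is perfect. Then $M$ has
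a cutoff $\etil$ whose blocks $\etil_{\sigma\tau}$ with $|\sigma|=|\tau|$ are chain maps
satisfying
\[v_0\etil_{\sigma\tau}\simeq T(e_{\sigma\tau})\,v_0.\]
\end{prop}

\begin{proof}
Say that an operator on $M$ has \emph{weight} $k$ if it raises the dimension of the base
simplex by $k$. Thus $\delta$ has weight $0$ and $\partial$ has weight $-1$. For
operators of odd total degree write $[x,y]=xy+yx$.

Write $e=1-[d_B,s]$, and let $S$ be a lift of $s$, of weight $1$. Its blocks are chain
maps, so the sign in $\delta$ gives $[\delta,S]=0$. Therefore
\[A=1-[D,S]=1-[\partial,S]\]
has weight $0$ and lifts $e$.

Each $M_\sigma$ is perfect, being equivalent to $C(F_{\sigma(0)})$. Let $K$ be the block
diagonal operator that is a cutoff of $M_\sigma$ if row $\sigma$ of $e$ is nonzero, and
is zero on the other $M_\sigma$. Then $K$ has finite rank. Every block of $A-KA$ is
null-homotopic: in rows of the first kind because $K_{\sigma\sigma}\simeq1$, and in the
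other rows because $A$ lifts $e$. Choose null-homotopies, using zero for the zero blocks.
With the signs $(-1)^{|\sigma|}$, they form an operator $H$ of weight $0$ and degree $1$
such that $[\delta,H]=A-KA$. Thus
\begin{equation}\label{eq:almost}
[D,S+H]=1-N-KA,\qquad\text{where }N=-[\partial,H].
\end{equation}

Since $N$ has weight $-1$, each element of $M$ is killed by a power of $N$. So $1-N$ is
invertible, and we may set
\[U=(1-N)^{-1}=1+N+N^2+\cdots,\qquad P=(S+H)U,\qquad\etil=1-[D,P].\]
By construction $\etil$ is a chain map homotopic to the identity. To see that it has
finite rank, compute modulo the two-sided ideal of finite rank operators.
By~\eqref{eq:almost}, $1-N\equiv[D,S+H]$, which commutes with $D$. Hence $UD\equiv DU$,
and
\[[D,P]\equiv[D,S+H]\,U\equiv(1-N)U=1.\]
So $\etil$ is a cutoff.

Finally, $P$ is the sum of $S$, the weight $0$ operator $P_0=H+SN$, and terms of negative
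weight. The weight $0$ part of $\etil$ is therefore $A-[\delta,P_0]$. Its blocks are
chain maps homotopic to those of $A$.
\end{proof}

\section{Lefschetz number and Reidemeister trace}\label{sec:main}

Assume the hypotheses of Theorem~\ref{thm:L} if $Z$ is a point, and those of
Theorem~\ref{thm:R} if $Z=E$. Write $\Phi$ for $\Lhat$ in the first case and for $\Rhat$
in the second. We first express $\Phi$ by transport, which also shows that it is well
defined.

\begin{lem}\label{lem:fiber}
Each $C(F_b)$ is perfect. For $\gamma\colon b\leadsto\fbar(b)$, the element
$\cL(T(\gamma)f_b)$ depends only on $[\gamma]\in\cR(\fbar)$, and equals $\Phi[\gamma]$.
\end{lem}

\begin{proof}
Take $Z=E$, and let $c$ be a cutoff of $C^{F_b}(F_b)$. Reading its entries, and those of
its homotopy to the identity, as paths in $E$ makes it a cutoff of $C(F_b)$.

The lifts $\theta_y$ form a section $\theta\colon F_{\fbar(b)}\to\Gamma_\gamma$ of
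evaluation at $1$. So $\tau\mapsto(\theta\tau)\cdot\theta_{\tau(0)}$ is a chain map right
inverse to $v_1$, and $T(\gamma)f_b$ is represented by
$\tau\mapsto(f_\gamma\tau)\cdot\theta_{f\tau(0)}$. By~\eqref{eq:R},
\[\cL(T(\gamma)f_b)
=\sum_\tau(-1)^{|\tau|}[c_{\tau,f_\gamma\tau}\cdot\theta_{f\tau(0)}]
=i_\gamma R(f_\gamma).\]
When $Z$ is a point, $C(F_b)$ is perfect by hypothesis, and the same representative is
the chain map induced by $f_\gamma$. So we get $L(f_\gamma)$.

For $\alpha\colon b\leadsto b'$ and $\beta\colon b'\leadsto\fbar(b)$,
Lemma~\ref{lem:trace}(2) and~\eqref{eq:natural} give
\[\cL(T(\alpha)T(\beta)f_b)=\cL(T(\beta)f_bT(\alpha))
=\cL(T(\beta)T(\fbar\alpha)f_{b'}).\]
This is invariance under~\eqref{eq:relation}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:L} and~\ref{thm:R}]
Choose a cutoff $e$ of $C^B(B)$, and let $\etil$ be given by
Proposition~\ref{prop:lift}. By Lemmas~\ref{lem:dress} and~\ref{lem:trace}(3), $C(E)$ is
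perfect, and the invariant $L(f)$ or $R(f)$ that we want is $\str(\etil f)$, computed on
$M$.

The diagonal block of $\etil f$ at $\sigma$ is $\etil_{\sigma,\fbar\sigma}f_\sigma$. It
is a finite rank chain endomorphism of $M_\sigma$, and the equivalence $v_0$ identifies
it up to homotopy with $T(e_{\sigma,\fbar\sigma})f_{\sigma(0)}$. Using
Lemma~\ref{lem:trace}, Lemma~\ref{lem:fiber} and~\eqref{eq:R} in turn, we obtain
\begin{align*}
\str(\etil f)
&=\sum_\sigma(-1)^{|\sigma|}\cL\bigl(T(e_{\sigma,\fbar\sigma})f_{\sigma(0)}\bigr)\\
&=\sum_\sigma(-1)^{|\sigma|}\Phi[e_{\sigma,\fbar\sigma}]=\Phi(R(\fbar)).\qedhere
\end{align*}
\end{proof}

\section{Costenoble-Waner duality}\label{sec:duality}

It remains to compare our conventions with those of~\cite{PS}. For Lefschetz numbers this
is classical~\cite{DP}: if $X$ is $n$-dualizable, then its total integral homology is
finitely generated, and the duality trace of a self-map has degree equal to the
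alternating sum of its traces on rational homology. For the Reidemeister trace, the
comparison of duality with chains goes back to Ponto~\cite{Ponto}. We give a direct
argument, so as to assume nothing about $X$ beyond dualizability.

We recall the part of the definition that we need; see~\cite[\S\S4--5]{PS}. Let $X^I$ be
the path space. Form $Y$ by attaching $S^n\times X^I$ to $X\times X$ along
$(*,\omega)\mapsto(\omega(0),\omega(1))$. It has projections $y_0,y_1\colon Y\to X$ and
$t\colon Y\to S^n$. If $S_X=S^0\times X$ is \textbf{Costenoble-Waner dualizable}, then
for some $n$ there are
\begin{itemize}
\item a fibration $\pi\colon W\to X$ with a section $X\subset W$ that is a cofibration,
\item a based map $\eta\colon S^n\to W/X$, and
\item a map $\ep\colon W\times X\to Y$ over and under $X\times X$,
\end{itemize}
such that the composite
\begin{equation}\label{eq:triangle}
S^n\times X\xrightarrow{\eta\times1}(W/X)\times X
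\xrightarrow{(t\ep,\,\pr_2)}S^n\times X
\end{equation}
is stably homotopic to the identity, over and under $X$. This is the first triangle
identity. After suspending $W$ fiberwise, we may assume that $n$ is positive and even and
that the homotopy exists without further suspension.

For $g\colon X\to X$, let $\Lambda^gX$ be the space of paths $x\leadsto g(x)$, whose set
of path components is $\cR(g)$. The \textbf{duality trace} of $g$ is the class in
$\widetilde H_n(S^n\wedge\Lambda^gX_+)\cong\Z\cR(g)$ of the composite
\begin{equation}\label{eq:dualtrace}
S^n\xrightarrow{\ \eta\ }W/X\xrightarrow{w\mapsto\ep(w,\,g\pi w)}
S^n\wedge\Lambda^gX_+.
\end{equation}

\begin{prop}\label{prop:duality}
If $S_X$ is Costenoble-Waner dualizable, then $X$ is perfect, and the duality trace of
any $g\colon X\to X$ is $R(g)$.
\end{prop}

\begin{proof}
Regard $W\times X$, $S^n\times X$ and $Y$ as spaces over $X$ by $\pr_2$, $\pr_2$ and
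$y_1$. Let $\iota$ be a fundamental cycle of $(S^n,*)$, and let $\zeta$ be an integral
cycle of $(W,X)$ representing $\eta$. The local system $\Z\Pi(y_0,y_1)$ has the
tautological section $\omega\mapsto[\omega]$ over $X^I$. Multiplying this by the
generator of $H^n(S^n,*)$ and using excision gives a class in
$H^n(Y,X\times X;\Z\Pi(y_0,y_1))$. Choose a relative cocycle $u$ representing it.
Evaluating $u$ on back faces and applying $y_0$ to front faces defines a cap product
\[\kappa\colon C^X(Y,X\times X)\to C^X(X),\]
which is a chain map of degree $-n$.

The inclusion of constant paths $j\colon(S^n,*)\times X\to(Y,X\times X)$ induces an
equivalence of relative complexes, by excision and the equivalence $X\simeq X^I$. An
inverse is induced by $(t,y_1)$. So~\eqref{eq:triangle} gives
$\ep(\zeta\times-)\simeq j(\iota\times-)$. Also $j^*u$ represents the generator of
$H^n(S^n,*)$ times the constant path. Hence, as endomorphisms of $C^X(X)$,
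\[\kappa\ep(\zeta\times-)\simeq\kappa j(\iota\times-)\simeq1.\]

We now use acyclic models twice. The natural maps and homotopies involved are given by
universal formulas inside products of simplices, so they also apply with local
coefficients. We omit the connecting paths inside simplices from the notation.

Let $\Delta$ be the Alexander-Whitney diagonal. The two natural chain maps
\[C_*(W)\otimes C_*(X)\to C_*(W)\otimes C_*(W\times X)\]
given by $(\pr_1\otimes1)\circ\Delta\circ\times$ and
$(1\otimes\times)\circ(\Delta\otimes1)$ agree in degree zero, so they are naturally
homotopic. By naturality the homotopy respects the subspace $X\subset W$. Write
$\Delta\zeta=\sum_ia_i\otimes b_i$, and apply $\pi\otimes\ep^*u$. We find that
$\kappa\ep(\zeta\times-)$ is homotopic to the chain map
\[e(c)=\sum_i\pi(a_i)\cdot u\ep(b_i\times c).\]
This has finite rank, so it is a cutoff and $X$ is perfect. Summing the diagonal entries
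of $eg$ gives
\begin{equation}\label{eq:diag}
R(g)=\sum_i(-1)^{|a_i|}\bigl[u\ep(b_i\times g\pi a_i)\bigr].
\end{equation}
The brackets have the following meaning. For a simplex $\tau\colon\Delta^m\to W$, a path
$\pi\tau(x)\leadsto g\pi\tau(x')$ determines an element of $\cR(g)$ once we prefix the
image of the segment from $x'$ to $x$. By~\eqref{eq:relation}, this element does not
change as $x$ and $x'$ move. So the pullback of $u$ along $\ep\circ(\tau\times g\pi\tau)$
yields a cocycle on $\Delta^m\times\Delta^m$ with constant coefficients $\Z\cR(g)$. These
cocycles are compatible with faces of $\tau$, and vanish when $\tau$ lies in $X$.

Since $|a_i|+|b_i|=n$ is even, the sign in~\eqref{eq:diag} equals $(-1)^{|a_i||b_i|}$.
The natural chain map $\zeta\mapsto\sum_i(-1)^{|a_i||b_i|}b_i\times a_i$ is naturally
homotopic to the map induced by the diagonal $W\to W\times W$. If $h$ is such a homotopy,
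the cocycles just described vanish on $dh\zeta$. They also vanish on $hd\zeta$, because
$d\zeta$ lies in $X$. Therefore
\[R(g)=\bigl[u\ep\bigl((1,g\pi)\zeta\bigr)\bigr].\]
On $(S^n,*)\times\Lambda^gX$, evaluating $u$ and passing to $\Z\cR(g)$ is the suspension
isomorphism. So the right side is the class of~\eqref{eq:dualtrace}.
\end{proof}

Thus the dualizability assumptions of~\cite{PS} on the base and the fibers imply the
hypotheses of Theorems~\ref{thm:L} and~\ref{thm:R}, and each invariant defined there by
duality agrees with the one used here.

\section{Conclusions}

In \S\S\ref{sec:fib}--\ref{sec:lifting} the fibration property served only to make the
maps $v_i$ equivalences. The argument therefore applies to Serre fibrations too, if
$\cL(T(\gamma)f_b)$ is taken as the definition of the fiber invariant. One may also
replace $\Z$ by $\Q$ throughout, so the formula of Theorem~\ref{thm:L} holds whenever the
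fibers have finite-dimensional total rational homology.

The bicategorical method yields something beyond the two formulas: canonical stable maps
out of $\Lambda^{\fbar}B_+$ that induce $\Lhat$ and $\Rhat$ on $H_0$. We have not
constructed these maps. It would be interesting to know whether the terms of negative
weight in $\etil$, which play no part in the trace, can be used to describe their effect
on higher homology.

\end{document}
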